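\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Alg}{\mathcal C^*_+}
\newcommand{\Corr}{\mathfrak{Corr}}
\newcommand{\CorrP}{\mathfrak{Corr}_{\mathrm{prop}}}
\newcommand{\CorrH}{\mathfrak{Corr}_{\mathcal H}}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\XX}{\mathfrak X}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
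\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Gen}{Gen}

\begin{document}
\title[Diagrams of C*-correspondences as localisations]{Diagrams of C*-correspondences as Dwyer--Kan localisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We compute the Dwyer--Kan localisation of the category of diagrams of
  C*-algebras of any shape at the corner embeddings.  It is a full,
  coreflective subbicategory of the bicategory of proper product
  systems, and it is the whole bicategory if and only if the shape is
  left cancellative.  We also compute the localisations of the category
  of C*-algebras at smaller classes of corner embeddings, such as those
  that define matrix stability.
\end{abstract}
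\maketitle

\section{Introduction}
\label{sec:intro}

Proper correspondences between $\Cst$-algebras are the arrows of a
bicategory~$\CorrP$, whose $2$-arrows are the unitary bimodule maps.  As
in~\cite{BMZ}, an $A,B$-correspondence goes from $A$ to~$B$.  Much of the
interest in this bicategory comes from its diagrams.  A diagram indexed by
a group is a saturated Fell bundle~\cite{BMZ}, and a diagram indexed by a
monoid is a proper product system in the sense of Fowler~\cite{Fowler}.
Their colimits are the section $\Cst$-algebra and the Cuntz--Pimsner
algebra, respectively~\cite{AM}.  We use the name product system for
diagrams indexed by any small category.

Meyer \cite[Theorem~3.4]{Meyer}, building on joint work with Lean, proved
that $\CorrP$ is the Dwyer--Kan localisation of the category~$\Alg$ of
$\Cst$-algebras and $^*$-homomorphisms at the corner embeddings
$B\to\K(M\oplus B)$ for all Hilbert modules~$M$.  This does not describe the
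diagrams in~$\CorrP$, because localisation need not commute with forming
functor categories.  Our main theorem does.  For every small category~$I$,
we show that the localisation of $\Fun(I,\Alg)$ at the corner embeddings
maps fully faithfully to $\Fun(I,\CorrP)$.  \emph{This functor is an
equivalence if and only if $I$ is left cancellative}, that is, $hf=hg$
implies $f=g$.  For every~$I$, its image consists of the product systems
that admit a full Hilbert module, and it has a right adjoint, given by
restriction to certain ideals.  The localisation is also universal, that is,
stable under base change.  Meyer's theorem is the case where $I$ is a point.

In K-theory, it is customary to invert only the embeddings
$B\to\K(\ell^2\N)\otimes B$ or $B\to\mathbb M_2(B)$.  The
$\infty$-categorical constructions of KK-theory in \cite{BEL,Bunke} invert
the former together with the homotopy equivalences.  For $\sigma$-unital
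$\Cst$-algebras, inverting the former is enough to invert all corner
embeddings \cite[Lemma~3.3]{Meyer}.  We compute both localisations of~$\Alg$
without countability assumptions.  They are the bicategories of proper
correspondences that embed isometrically into $\ell^2(\N,B)$ and into
some~$B^n$, respectively.  More generally, we compute the localisation at
any class of corner embeddings that satisfies two natural conditions.  An
example shows that the localisation at an arbitrary class of corner
embeddings need not be a bicategory, or even an $n$-category for any~$n$.

Some parts of this picture were known.  For groups, the replacement of a
weak action by a strict one is the Packer--Raeburn stabilisation
trick~\cite{PR}, which is extended to actions by correspondences
in~\cite{BMZ}.  The introduction of~\cite{Meyer} notes that the arguments
there also work equivariantly, for instance for groupoid actions.  Our
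modules over product systems are an isometric version of the left dilations
of Skeide and Shalit--Skeide \cite{Skeide,ShS}, where they serve to
construct semigroups of endomorphisms.  The Fock module that we use for left
cancellative categories is a standard construction.  It matters that our
$^*$-homomorphisms may be degenerate: Sundar~\cite{Sundar} has found product
systems over cancellative semigroups that do not come from unital
endomorphisms.

We work with quasi-categories.  The proof is independent of the horn filling
argument in~\cite{Meyer}.  It identifies the homotopy fibres of the
localisation functor with categories of Hilbert modules, contracts these
using direct sums, and then applies a criterion of
Hinich~\cite{Hinich,Hinich2}.  The last section treats non-proper
correspondences and diagrams indexed by quasi-categories.  It also gives an
$(\infty,2)$-categorical universal property for the bicategory whose
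$2$-arrows are all isometric bimodule maps, invertible or not.

\section{The nerve of the correspondence bicategory and its diagrams}
\label{sec:nerve}

We fix a universe.  All $\Cst$-algebras, Hilbert modules and index
categories are small; other categories may be large.  Products of subspaces,
such as $AE$ or $\ip{M}{M}$, denote closed linear spans.  Correspondences
are nondegenerate as left modules.

An \emph{isometry} or \emph{embedding} of Hilbert $B$-modules is a linear map
that preserves inner products.  It need not be adjointable.  More generally,
let $\varphi\colon A\to B$ be a $^*$-homomorphism and let $\mu\colon M\to N$
be a linear map from a Hilbert $A$-module to a Hilbert $B$-module with
$\ip{\mu m}{\mu m'}=\varphi(\ip{m}{m'})$.  Then there is a $^*$-homomorphism
\[
  \K(\mu)\colon\K(M)\to\K(N),\qquad
  |m\rangle\langle m'|\mapsto|\mu m\rangle\langle\mu m'|,
\]
see \cite[Lemma~2.2]{KPW}.  It satisfies $\K(\mu)(T)\mu=\mu T$, and it is
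injective if $\mu$ is an isometry.

For $\varphi\colon A\to B$, let $\Gamma_\varphi=\varphi(A)B$, viewed as a
proper $A,B$-correspondence.  The unitaries
$\Gamma_\varphi\otimes_B\Gamma_\psi\to\Gamma_{\psi\varphi}$,
$b\otimes c\mapsto\psi(b)c$, make $\Gamma\colon\Alg\to\CorrP$ a strictly
unital homomorphism of bicategories \cite[Section~2]{Meyer}.  We call
$M\otimes_\varphi B=M\otimes_A\Gamma_\varphi$ a \emph{base change} of the
Hilbert $A$-module~$M$.

\begin{lemma}
  \label{lem:embedded}
  Let $E$ be a proper $A,B$-correspondence and $v\colon E\to B$ an
  isometry.  There is a unique $^*$-homomorphism $\varphi\colon A\to B$ such
  that $v$ is an isomorphism of correspondences from $E$
  onto~$\Gamma_\varphi$.
\end{lemma}

\begin{proof}
  Let $\varphi$ be the composite of the left action $A\to\K(E)$ and
  $\K(v)\colon\K(E)\to B$.  Then $\varphi(a)v(\xi)=v(a\xi)$, so that
  $v(E)=v(AE)\subseteq\Gamma_\varphi$.  The reverse inclusion holds because
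  $\varphi(A)\subseteq v(E)v(E)^*$.  If $\psi$ has the same property, then
  $d=\varphi(a)-\psi(a)$ satisfies $d\,v(E)=0$ and $d^*\in v(E)$.  So
  $dd^*=0$.
\end{proof}

We shall treat several subbicategories of $\CorrP$ at the same time.

\begin{definition}
  \label{def:admissible}
  A class $\HH$ of Hilbert modules over arbitrary $\Cst$-algebras is
  \emph{admissible} if
  \begin{enumerate}
  \item it contains each $\Cst$-algebra as a module over itself;
  \item it is closed under finite direct sums and contains any Hilbert
    module that embeds into one of its members;
  \item if $M\in\HH$ is a Hilbert $A$-module and $E\in\HH$ is a proper
    $A,B$-correspondence, then $M\otimes_AE\in\HH$.
  \end{enumerate}
  Let $\CorrH\subseteq\CorrP$ be the subbicategory with all objects, the
  arrows whose underlying Hilbert module is in~$\HH$, and all isomorphisms
  between them.
\end{definition}

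The image of $\Gamma$ lies in~$\CorrH$.  The equivalences in~$\CorrH$ are the
imprimitivity bimodules $E$ such that $E$ and its dual~$E^*$ belong
to~$\HH$.

\begin{example}
  \label{exa:kappa}
  The class of all Hilbert modules is admissible and gives $\CorrP$.  For an
  infinite cardinal~$\kappa$, let $\HH_\kappa$ consist of the Hilbert
  $B$-modules that embed into $\ell^2(S,B)$ for a set with $|S|<\kappa$.
  Let $\HH_\infty$ be the union of these classes.  They are all admissible,
  because embeddings $M\to\ell^2(S,A)$ and $E\to\ell^2(T,B)$ give embeddings
  $M\otimes_AE\to\ell^2(S,E)\to\ell^2(S\times T,B)$.
\end{example}

Fix an admissible class~$\HH$.  We call a Hilbert $B$-module $M$ a
\emph{generator} if it is an equivalence $\K(M)\to B$ in~$\CorrH$, that is,
$M$ is full and $M,M^*\in\HH$.  For $\CorrP$, this just means that $M$ is
full.  The module $B$ is a generator.  If $M$ is a generator and $E$ is an
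equivalence in~$\CorrH$, then $M\otimes_BE$ is a generator.

\begin{lemma}
  \label{lem:sum}
  If $M$ is a generator and $N\in\HH$, then $N\oplus M$ is a generator.
\end{lemma}

\begin{proof}
  The module $N\oplus M$ is full and belongs to~$\HH$.  The inclusion
  $j\colon\K(M)\to\K(N\oplus M)$ satisfies
  $\Gamma_j\otimes(N\oplus M)\cong M$.  Hence
  $(N\oplus M)^*\cong M^*\otimes\Gamma_j$ belongs to~$\HH$.
\end{proof}

A bicategory with invertible $2$-arrows has a nerve, which is a
quasi-category~\cite{Duskin}.  Its mapping spaces are equivalent to the
nerves of the groupoids of arrows.  We identify such bicategories with their
nerves and write $\Fun$ for quasi-categories of simplicial maps.  The objects
of $\Fun(I,\CorrH)$ are the product systems in the following definition.

\begin{definition}
  A \emph{product system} $E$ over a small category~$I$ in $\CorrH$ consists
  of $\Cst$-algebras $A_x$ for the objects~$x$, arrows
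  $E_g\colon A_x\to A_y$ in~$\CorrH$ for $g\colon x\to y$, and isomorphisms
  of correspondences
  \[
    E_g\otimes_{A_y}E_h\to E_{hg},\qquad \xi\otimes\eta\mapsto\xi\eta.
  \]
  We require that this multiplication is associative, that $E_{1_x}=A_x$,
  and that multiplication with $E_{1_x}$ is given by the module structures.

  An \emph{$E$-module} $M$ consists of Hilbert $A_x$-modules $M_x$ and
  isometries
  \[
    M_x\otimes_{A_x}E_g\to M_y,\qquad m\otimes\xi\mapsto m\xi,
  \]
  which are the module structures for $g=1_x$ and satisfy
  $(m\xi)\eta=m(\xi\eta)$.  We call $M$ \emph{full} or \emph{generating} if
  each $M_x$ is full or a generator, respectively.  Let $\Gen(E)$ be the
  category whose objects are the generating $E$-modules and whose arrows are
  the families of isometries that commute with the multiplications.
\end{definition}

The $n$-simplices of $\Fun(I,\CorrH)$ are the product systems over
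$I\times[n]$.  This quasi-category is equivalent to the bicategory of product
systems, transformations and modifications (see \cite{AM,BMZ}).  Here a
transformation $T\colon D\to E$ consists of arrows $T_x$ in~$\CorrH$ and
isomorphisms $T_x\otimes E_g\cong D_g\otimes T_y$ compatible with the
multiplications.  It is an equivalence if and only if all $T_x$ are.

\section{Stable functors on diagrams}
\label{sec:stable}

We call an object $B=(B_x,\beta_g)$ of $\Fun(I,\Alg)$ a \emph{strict diagram}.
An \emph{equivariant Hilbert $B$-module} $M$ consists of Hilbert
$B_x$-modules~$M_x$ and linear maps $\mu_g\colon M_x\to M_y$ that form a
functor on~$I$ and satisfy $\ip{\mu_gm}{\mu_gm'}=\beta_g(\ip{m}{m'})$.  It
gives a strict diagram $\K(M)=(\K(M_x),\K(\mu_g))$.  We write $M\in\HH$ if
all $M_x$ belong to~$\HH$.

\begin{definition}
  The \emph{corner embedding} of an equivariant Hilbert $B$-module~$M$ is
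  the natural transformation $i_M\colon B=\K(B)\to\K(M\oplus B)$.  A functor
  from $\Fun(I,\Alg)$ to a quasi-category is \emph{$\HH$-stable} if it
  inverts $i_M$ for all $B$ and all $M\in\HH$.
\end{definition}

If $I$ is a point and $\HH$ contains all Hilbert modules, this is
$\Cst$-stability as in \cite[Definition~3.1]{Meyer}.

Let $N$ and $P$ be equivariant Hilbert $B$-modules and let all $P_x$ be full.
The structure maps of $\K(N\oplus P)$ preserve the four matrix blocks.  So
they make $\K(P,N)\cong N\otimes_BP^*$ an equivariant Hilbert $\K(P)$-module.
Since $P$ is full, left multiplication is an equivariant isomorphism from
$\K(N\oplus P)$ onto the compact operators on $\K(P,N)\oplus\K(P)$.  Thus
\begin{equation}
  \label{eq:corner}
  \bigl(\K(P)\to\K(N\oplus P)\bigr)\cong i_{N\otimes_BP^*}.
\end{equation}

\begin{lemma}
  \label{lem:saturation}
  A functor $F$ on $\Fun(I,\Alg)$ is $\HH$-stable if and only if it inverts
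  every natural transformation $\varphi$ for which all $\Gamma_{\varphi_x}$
  are equivalences in~$\CorrH$.
\end{lemma}

\begin{proof}
  If $M\in\HH$, then the correspondence $(M_x\oplus B_x)^*$ associated
  to~$i_{M_x}$ is an equivalence in~$\CorrH$ by Lemma~\ref{lem:sum}.  This
  gives one implication.

  Conversely, let $F$ be $\HH$-stable and let $\varphi\colon A\to B$ be as in
  the statement.  The right ideals $P_x=\varphi_x(A_x)B_x$ are generators
  with $\beta_g(P_x)\subseteq P_y$.  So they form an equivariant Hilbert
  module with an equivariant isometry $v\colon P\to B$.  The left actions
  give an isomorphism $A\cong\K(P)$, which identifies $\varphi$ with~$\K(v)$.
  By~\eqref{eq:corner}, $F$ inverts the four inclusions
  \[
    j_1,j_2\colon\K(P)\to\K(P\oplus P),\qquad
    k_1\colon\K(P)\to\K(P\oplus B),\qquad k_2\colon B\to\K(P\oplus B).
  \]
  Let $w=\K(\id_P\oplus v)$.  Then $wj_1=k_1$ and $wj_2=k_2\K(v)$.  The first
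  equation shows that $F$ inverts~$w$.  Then the second shows that it
  inverts~$\K(v)$.
\end{proof}

In particular, it makes no difference whether we invert the equivariant
corner embeddings or all natural transformations whose components are
isomorphic to corner embeddings of modules in~$\HH$.

A functor of quasi-categories is a \emph{universal localisation} if each of
its homotopy pullbacks is the Dwyer--Kan localisation at the arrows that it
inverts.  Let $I^\lc$ be the quotient of~$I$ by the smallest congruence with a
left cancellative quotient.  It exists because such congruences are closed
under intersections.

\begin{theorem}
  \label{the:main}
  Let $I$ be a small category and $\HH$ an admissible class.  Let
  $\RR\subseteq\Fun(I,\CorrH)$ be the full subcategory of product systems
  that have a generating module.
  \begin{enumerate}
  \item The essential image of $\Gamma\colon\Fun(I,\Alg)\to\Fun(I,\CorrH)$
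    is~$\RR$, and the functor $\Fun(I,\Alg)\to\RR$ is a universal
    localisation.  For any quasi-category~$\DD$, composition with $\Gamma$ is
    an equivalence from $\Fun(\RR,\DD)$ to the quasi-category of
    $\HH$-stable functors $\Fun(I,\Alg)\to\DD$.
  \item If $\RR=\Fun(I,\CorrH)$, then $I$ is left cancellative.  The converse
    holds if $\HH$ is closed under direct sums indexed by sets of arrows
    of~$I$.  In particular, $\Gamma$ exhibits $\Fun(I,\CorrP)$ as the
    Dwyer--Kan localisation of $\Fun(I,\Alg)$ at the corner embeddings if and
    only if $I$ is left cancellative.
  \item Let $\CorrH=\CorrP$.  The inclusion $\RR\to\Fun(I,\CorrP)$ has a right
    adjoint, which restricts a product system to a family of ideals.  A
    product system with injective left actions belongs to~$\RR$ if and only
    if it is equivalent to the pullback of a product system over~$I^\lc$.
  \end{enumerate}
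\end{theorem}

The closure condition in~(2) holds for $\HH_\infty$ and any~$I$, for
$\HH_{\aleph_1}$ and countable~$I$, and for any $\HH$ and finite~$I$.  It
cannot be omitted.  The product system $((\C^2)^{\otimes n})_{n\in\N}$ has no
non-zero finite-dimensional module, so it has no generating module
for~$\HH_{\aleph_0}$.  When the closure condition fails, we do not determine
the left cancellative categories for which $\RR$ is everything.

\section{Proof of the main theorem}
\label{sec:proof}

The first part of the theorem rests on the following proposition.

\begin{proposition}
  \label{pro:contractible}
  Let $E$ be a product system over $I\times[n]$ in $\CorrH$ whose restriction
  to each $I\times\{j\}$ belongs to~$\RR$.  Then the homotopy fibre of
  \[
    \Gamma\colon\Fun(I\times[n],\Alg)\to\Fun(I\times[n],\CorrH)
  \]
  over~$E$ is weakly contractible.
\end{proposition}

We first compute such homotopy fibres in general.

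\begin{lemma}
  \label{lem:fibre}
  For any small category~$I$, the homotopy fibre of
  $\Fun(I,\Alg)\to\Fun(I,\CorrH)$ over a product system~$E$ is equivalent to
  $\Gen(E)$.
\end{lemma}

\begin{proof}
  We factor $\Gamma$ through a bicategory~$\XX$.  Its objects are pairs
  $(A,M)$ of a $\Cst$-algebra and a generator over it.  An arrow
  $(A,M)\to(B,N)$ is a pair $(E,v)$ of an arrow $E\colon A\to B$ in~$\CorrH$
  and an isometry $v\colon M\otimes_AE\to N$.  A $2$-arrow
  $(E,v)\Rightarrow(E',v')$ is an isomorphism $u\colon E\to E'$ with
  $v'(1\otimes u)=v$.  The composite of $(E,v)$ and $(F,w)$ is
  $(E\otimes F,w(v\otimes1))$.  The associators and unitors are those
  of~$\CorrH$.  Let $p\colon\XX\to\CorrH$ be the forgetful homomorphism.  A
  simplicial map $I\to\XX$ is exactly a product system together with a
  generating module.

  An arrow $(E,v)$ is an equivalence if $E$ is an equivalence in~$\CorrH$ and
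  $v$ is unitary.  Indeed, $E^*$ and the unitary
  $N\otimes E^*\cong M\otimes E\otimes E^*\cong M$ form a left inverse.  This
  left inverse is an arrow of the same kind, so it has a left inverse as
  well.

  Define $s\colon\Alg\to\XX$ by $s(A)=(A,A)$ and
  $s(\varphi)=(\Gamma_\varphi,\ a\otimes b\mapsto\varphi(a)b)$, with the same
  structure isomorphisms as~$\Gamma$.  Then $ps=\Gamma$.  By
  Lemma~\ref{lem:embedded}, each arrow $s(A)\to s(B)$ is isomorphic to
  $s(\varphi)$ for a unique~$\varphi$.  The isomorphism is unique because
  isometries are injective.  So $s$ is fully faithful.  It is essentially
  surjective because $M$ and the unitary $\K(M)\otimes_{\K(M)}M\cong M$ form
  an equivalence $s(\K(M))\to(A,M)$.  Thus $s$ is an equivalence of
  quasi-categories.

  Next we check that $p$ is an isofibration.  A lift of a simplex
  $(A_i,E_{ij})$ consists of generators $M_i$ and isometries
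  $M_i\otimes E_{ij}\to M_j$ such that
  $(m\xi_{ij})\xi_{jk}=m(\xi_{ij}\xi_{jk})$ for $i<j<k$.  Suppose that a lift
  is given on an inner horn of dimension~$n$.  If $n=2$, this equation defines
  the missing isometry, because $E_{01}\otimes E_{12}\to E_{02}$ is unitary.
  If $n=3$, consider the chain of equations
  \begin{align*}
    m(\xi_{01}\xi_{12}\xi_{23})
    &=(m(\xi_{01}\xi_{12}))\xi_{23}
    =((m\xi_{01})\xi_{12})\xi_{23}\\
    &=(m\xi_{01})(\xi_{12}\xi_{23})
    =m(\xi_{01}\xi_{12}\xi_{23}).
  \end{align*}
  Its four steps come from the faces $023$, $012$, $123$ and $013$.  Any three
  steps imply the fourth.  The first step is equivalent to the condition for
  the face $023$ because $E_{01}E_{12}=E_{02}$, and likewise the last step is
  equivalent to the condition for $013$.  So the condition for the missing
  face holds.  If $n\ge4$, the horn already contains all triangles.  Finally,
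  an equivalence $E\colon A\to B$ lifts to the equivalence
  $(E,\id)\colon(A,M)\to(B,M\otimes_AE)$ for any given generator~$M$.

  It follows that $\Fun(I,\XX)\to\Fun(I,\CorrH)$ is an isofibration, so its
  fibre over~$E$ is the homotopy fibre that we want.  A $k$-simplex in this
  fibre is a generating module over the pullback of $E$ to $I\times[k]$.  That
  is a chain of $k$ composable arrows in~$\Gen(E)$.
\end{proof}

\begin{lemma}
  \label{lem:induce}
  Let $E$ be a product system over $I\times[n]$ and let $N$ be a module over
  its restriction to $I\times\{j\}$.  Write $E_g^{k,l}$ for the correspondence
  attached to $(g,k\le l)$.  There is an $E$-module $L$ with
  $L_{(x,k)}=N_x\otimes E_{1_x}^{j,k}$ for $k\ge j$ and $L_{(x,k)}=0$ for
  $k<j$.
\end{lemma}

\begin{proof}
  Let $g\colon x\to y$ and $k\ge j$.  Since
  $E_g^{j,k}\cong E_g^{j,j}\otimes E_{1_y}^{j,k}$, there is an isometry
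  \[
    \lambda\colon N_x\otimes E_g^{j,k}\to L_{(y,k)},\qquad
    m\otimes\xi\zeta\mapsto m\xi\otimes\zeta
    \quad(\xi\in E_g^{j,j},\ \zeta\in E_{1_y}^{j,k}).
  \]
  For $\xi\in E_g^{j,j}$ and $\omega\in E_h^{j,l}$, we have
  $\lambda(m\xi\otimes\omega)=\lambda(m\otimes\xi\omega)$.  Indeed, if
  $\omega=\xi'\zeta'$ is factored as above, then both sides are
  $m\xi\xi'\otimes\zeta'$.

  Define $(m\otimes\zeta)\eta=\lambda(m\otimes\zeta\eta)$ for
  $\zeta\in E_{1_x}^{j,k}$ and $\eta\in E_g^{k,l}$.  This gives an isometry
  $L_{(x,k)}\otimes E_g^{k,l}\to L_{(y,l)}$, which is the module structure for
  identity arrows.  For $\theta=\xi\zeta\in E_g^{j,k}$ and
  $\eta\in E_h^{k,l}$, we compute
  \[
    \lambda(m\otimes\theta)\eta=\lambda(m\xi\otimes\zeta\eta)
    =\lambda(m\otimes\theta\eta).
  \]
  By continuity, this holds for all $\theta\in E_g^{j,k}$.  Taking
  $\theta=\zeta'\eta'$ with $\zeta'\in E_{1_x}^{j,i}$ and
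  $\eta'\in E_g^{i,k}$ gives
  $((m\otimes\zeta')\eta')\eta=(m\otimes\zeta')(\eta'\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:contractible}]
  By Lemma~\ref{lem:fibre}, we must show that $\Gen(E)$ is weakly
  contractible.  Choose generating modules $N^j$ over the restrictions of~$E$
  to $I\times\{j\}$, and let $L^j$ be the resulting $E$-modules.  The
  component of $L=L^0\oplus\dots\oplus L^n$ at $(x,k)$ is a finite sum of
  modules in~$\HH$, one of which is the generator~$N^k_x$.  So
  $L\in\Gen(E)$ by Lemma~\ref{lem:sum}.  By the same lemma,
  $M\mapsto M\oplus L$ is an endofunctor of $\Gen(E)$.  The natural
  isometries
  \[
    M\longrightarrow M\oplus L\longleftarrow L
  \]
  connect the identity functor to a constant functor.
\end{proof}

The next criterion is due to Hinich; see \cite[Section~1.3]{Hinich} for
ordinary categories and \cite{Hinich2} for $\infty$-categories.  We recall
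how it follows from a theorem of Mazel-Gee.

\begin{proposition}
  \label{pro:criterion}
  Let $f\colon\mathcal C\to\mathcal B$ be a functor of quasi-categories.  If
  all homotopy fibres of $\Fun([n],\mathcal C)\to\Fun([n],\mathcal B)$ are
  weakly contractible for all $n\ge0$, then $f$ is a universal localisation.
\end{proposition}

\begin{proof}
  Let $W$ be the class of arrows inverted by~$f$.  Let
  $\mathcal C_n\subseteq\Fun([n],\mathcal C)$ have all objects and the
  transformations with components in~$W$.  Mazel-Gee's theorem says that the
  simplicial space $[n]\mapsto|\mathcal C_n|$ presents $\mathcal C[W^{-1}]$ in
  the complete Segal space model, naturally in $(\mathcal C,W)$; see
  \cite{MG,AC}.  The functor from $\mathcal C_n$ to the maximal Kan complex in
  $\Fun([n],\mathcal B)$ has weakly contractible homotopy fibres.  So it is a
  weak homotopy equivalence by Quillen's Theorem~A.  These Kan complexes form
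  the complete Segal space of~$\mathcal B$.  Hence
  $\mathcal C[W^{-1}]\simeq\mathcal B$.  The hypothesis is inherited by
  homotopy pullbacks of~$f$.
\end{proof}

We now prove part~(1) of Theorem~\ref{the:main}.  By Lemma~\ref{lem:fibre}, a
product system is equivalent to a strict diagram if and only if it has a
generating module.  Thus $\RR$ is the essential image of~$\Gamma$.  Since
$\Fun([n],\RR)$ is a full subcategory of $\Fun(I\times[n],\CorrH)$,
Propositions \ref{pro:contractible} and~\ref{pro:criterion} show that
$\Fun(I,\Alg)\to\RR$ is a universal localisation.  By
Lemma~\ref{lem:saturation}, a functor inverts all arrows inverted by~$\Gamma$
if and only if it is $\HH$-stable.  This proves~(1).

\medskip

For part~(2), first let $I$ be left cancellative and let $\HH$ satisfy the
closure condition.  Given a product system~$E$, form the Fock modules
\[
  M_y=\bigoplus_{f\colon x\to y}E_f,
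\]
where the sum runs over all arrows with target~$y$.  For $h\colon y\to z$,
the map $f\mapsto hf$ is injective.  So the unitaries
$E_f\otimes E_h\to E_{hf}$ combine to an isometry $M_y\otimes E_h\to M_z$.
These make $M$ an $E$-module.  It is generating by Lemma~\ref{lem:sum},
because $M_y\in\HH$ contains the direct summand $E_{1_y}=A_y$.

Now assume that there are arrows $f\ne g\colon x\to y$ and $h$ with $hf=hg$.
For each object~$z$, let $S_z$ be the set of arrows $x\to z$ and let
$A_z=c_0(S_z)$, with minimal projections~$\delta_s$.  For $k\colon z\to z'$,
let
\[
  E_k=\bigoplus_{s\in S_z}\delta_{ks}A_{z'},
\]
and let $e^k_s$ be the element $\delta_{ks}$ in the summand with index~$s$.
The left action $ae_s^k=a(s)e_s^k$ is proper, since each $\delta_s$ acts by a
rank-one operator.  Define $e^k_se^l_t=e^{lk}_s$ if $t=ks$ and $e^k_se^l_t=0$
otherwise.  This is a product system in~$\CorrP$.

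Let $M$ be an $E$-module and $m\in M_x$.  Since $hf=hg$, the vector
$m'=me^{hf}_{1_x}$ has the two descriptions
\[
  m'=(me^f_{1_x})e^h_f=(me^g_{1_x})e^h_g.
\]
Let $a=\ip{me^f_{1_x}}{me^g_{1_x}}\in A_y$.  Computing the inner product of
$m'$ with itself in two ways gives
\[
  \ip{m}{m}(1_x)\,\delta_{hf}=\ip{m'}{m'}
  =\ip{e^h_f}{ae^h_g}=a(g)\ip{e^h_f}{e^h_g}=0.
\]
So all inner products of $M_x$ vanish at $1_x\in S_x$.  Thus $E$ has no full
module.

To move this example into~$\CorrH$, let $H$ be an infinite-dimensional
Hilbert space with $\dim H\ge|S_z|$ for all~$z$.  Tensor all $A_z$ and $E_k$
with $\K(H)$.  The Hilbert module $E_k$ embeds into $\ell^2(S_z,A_{z'})$, and
$\ell^2(S_z,\K(H))\cong\K(H,\ell^2(S_z)\otimes H)$ embeds into $\K(H)$.  So
$E_k\otimes\K(H)$ embeds into $A_{z'}\otimes\K(H)$ and belongs to~$\HH$.  The
imprimitivity bimodules $A_z\otimes H$ form an equivalence in
$\Fun(I,\CorrP)$ from the new product system to~$E$.  By part~(1)
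for~$\CorrP$, the new product system has no full module either.  This
proves~(2).

\medskip

For part~(3), let $E$ be any proper product system, with $\Cst$-algebras~$A_x$.
Let $J_x\subseteq A_x$ be the ideal spanned by the $\ip{M_x}{M_x}$ for all
$E$-modules~$M$.  By taking a large enough direct sum, we get a single
$E$-module $M$ with $\ip{M_x}{M_x}=J_x$ for all~$x$.  For $g\colon x\to y$,
we have
\[
  \ip{E_g}{J_xE_g}=\ip{M_xE_g}{M_xE_g}\subseteq J_y.
\]
So $E'_g=J_xE_g$ is a $J_x,J_y$-correspondence.  It is proper because
$J_x=J_x^3$ acts on $E_g$ by operators in $J_x\K(E_g)J_x\cong\K(E'_g)$.  Since
$E'_gJ_y=E'_g$, we get $E'_gE'_h=J_xE_gE_h=E'_{hg}$.  Thus $E'$ is a proper
product system.  It has the full module~$M$, so $E'\in\RR$.  The
$J_x,A_x$-correspondences $J_x$ and the isomorphisms
$J_x\otimes_{A_x}E_g\cong E'_g\cong E'_g\otimes_{J_y}J_y$ form a
transformation $\iota\colon E'\to E$.

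Composition with $\iota$ regards a Hilbert $J_x$-module $T_x$ as a Hilbert
$A_x$-module.  This changes neither its compact operators nor the unitaries
between such modules, and $T_x\otimes_{J_x}E'_g\cong T_x\otimes_{A_x}E_g$.
Hence, for any product system~$D$, it is an equivalence from the groupoid of
transformations $D\to E'$ to the groupoid of those transformations
$T\colon D\to E$ with $\ip{T_x}{T_x}\subseteq J_x$ for all~$x$.  If $D$ has a
full module~$N$, then every $T$ satisfies this condition.  Indeed, the
$N_x\otimes T_x$ form an $E$-module by Lemma~\ref{lem:induce} for $n=1$, and
\[
  \ip{T_x}{T_x}=\ip{T_x}{\ip{N_x}{N_x}T_x}
  =\ip{N_x\otimes T_x}{N_x\otimes T_x}\subseteq J_x.
\]
So $\Map(D,E')\to\Map(D,E)$ is an equivalence for all $D\in\RR$.  This says
that $E\mapsto E'$ is right adjoint to the inclusion of~$\RR$.

Finally, any product system over $I^\lc$ is equivalent to a strict diagram
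by~(2), and then so is its pullback to~$I$.  Conversely, let $E\in\RR$ have
injective left actions, and let $(B_x,\beta_g)$ be a strict diagram
equivalent to it.  Tensoring on either side with an imprimitivity bimodule
preserves injectivity of the left action.  So all $\beta_g$ are injective.
Then the relation $\beta_f=\beta_g$ on parallel arrows is a congruence with a
left cancellative quotient.  Thus the strict diagram factors
through~$I^\lc$.  This completes the proof of Theorem~\ref{the:main}.

\section{Smaller classes of corner embeddings}
\label{sec:smaller}

In this section, $I$ is a point.  Theorem~\ref{the:main} identifies $\CorrH$
with the localisation of $\Alg$ at the corner embeddings of all modules
in~$\HH$.  We now show that far fewer of them are needed.  Intersections of
admissible classes are admissible, so any class of Hilbert modules generates
an admissible class.

\begin{theorem}
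  \label{the:classes}
  Let $\GG$ be a class of Hilbert modules such that
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item each $\Cst$-algebra $B$ is an orthogonal direct summand of a Hilbert
    $B$-module in~$\GG$;
  \item each base change of a module in $\GG$ embeds into a module in~$\GG$.
  \end{enumerate}
  Let $\HH$ be the admissible class generated by~$\GG$.  Then
  $\Gamma\colon\Alg\to\CorrH$ is the Dwyer--Kan localisation at the corner
  embeddings $i_G$ for $G\in\GG$.  It agrees with $\CorrP$ if and only if
  $\HH$ contains all Hilbert modules.
\end{theorem}

\begin{proof}
  The last claim holds because any Hilbert $B$-module $M$ is a proper
  $\K(M),B$-correspondence.  For the main claim, let $F$ be a functor
  on~$\Alg$ that inverts $i_G$ for all $G\in\GG$.  We must show that $F$ is
  $\HH$-stable.  By passing to the homotopy category, we may assume that its
  target is an ordinary category.

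  We begin with two observations.  First, \eqref{eq:corner} with
  $P=M\oplus B$ gives
  \begin{equation}
    \label{eq:basechange}
    \bigl(\K(M\oplus B)\to\K(N\oplus M\oplus B)\bigr)\cong i_{N_M},
    \qquad N_M=N\otimes_{i_M}\K(M\oplus B).
  \end{equation}
  Secondly, if $M$ embeds into~$N$, then $i_N$ factors through~$i_M$.  So
  $F(i_M)$ is left invertible whenever $M$ embeds into a module in~$\GG$.
  By~(b), the class of such modules~$M$ is closed under base change.

  \emph{Step 1: $F$ inverts $i_B\colon B\to\mathbb M_2(B)$.}  Choose
  $G=G'\oplus B$ in~$\GG$.  Then $i_G=l\circ i_B$ with the inclusion
  $l\colon\K(B\oplus B)\to\K(G'\oplus B\oplus B)$.  So $F(l)$ is right
  invertible.  It is left invertible by~\eqref{eq:basechange} and the second
  observation.  Hence $F(l)$ and $F(i_B)$ are invertible.

  \emph{Step 2: for isometries $v_1,v_2\colon M\to N$, the arrows
  $F(\K(v_1))$ and $F(\K(v_2))$ are isomorphic.}  Let $j_1,j_2$ denote the
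  two corner inclusions into $2\times2$-matrices.  They are inverted by
  Step~1, and $j_r\K(v_r)=\K(v_1\oplus v_2)j_r$ for $r=1,2$.  So both arrows
  are isomorphic to $F(\K(v_1\oplus v_2))$.

  \emph{Step 3: if $M$ embeds into~$N$, $F(i_N)$ is invertible and
  $F(i_{N_M})$ is left invertible, then $F(i_M)$ is invertible.}  Consider
  \[
    B\xrightarrow{i_M}\K(M\oplus B)\xrightarrow{k}\K(N\oplus B)
    \xrightarrow{l}\K(N\oplus M\oplus B),
  \]
  where $k$ is induced by the embedding and $l$ is the inclusion.  The arrow
  $F(k)$ is right invertible because $ki_M=i_N$.  The map $lk$ is induced by
  an isometry $M\oplus B\to N\oplus M\oplus B$.  By Step~2
  and~\eqref{eq:basechange}, $F(lk)$ is isomorphic to $F(i_{N_M})$.  So $F(k)$
  is also left invertible, and the claim follows.

  \emph{Step 4.}  Let $\HH'$ be the class of Hilbert modules~$M$ such that $F$
  inverts the corner embeddings of all base changes of~$M$.  It is closed
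  under base change.  By Step~3 and the second observation, it contains all
  modules that embed into a module in~$\GG$.  In particular, it contains
  $\GG$ and all $\Cst$-algebras.  By Step~3 again, it contains all modules
  that embed into one of its members.  It is closed under finite direct sums
  because $i_{N\oplus M}$ is the composite of $i_M$ and the map
  in~\eqref{eq:basechange}.

  Let $M\in\HH'$ be a Hilbert $A$-module and $E\in\HH'$ a proper
  $A,B$-correspondence.  Let $C=\K(E\oplus B)$ and let
  $\varphi\colon A\to\K(E)\subseteq C$ be the left action.  Then
  $\Gamma_\varphi\cong\K(E\oplus B,E)\cong E\otimes_B\Gamma_{i_E}$, as in
  \cite[Lemma~4.3]{Meyer}.  So $(M\otimes_AE)_E\cong M\otimes_\varphi C$ is a
  base change of~$M$.  By~\eqref{eq:basechange}, $F$ inverts the corner
  embedding of $(M\otimes_AE)\oplus E$.  The same argument applies to each
  base change of~$E$.  Hence $(M\otimes_AE)\oplus E\in\HH'$, and so
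  $M\otimes_AE\in\HH'$.

  We have shown that $\HH'$ is admissible.  Thus $\HH\subseteq\HH'$.
\end{proof}

\begin{corollary}
  \label{cor:special}
  The Dwyer--Kan localisation of $\Alg$ at the corner embeddings
  \begin{enumerate}
  \item $B\to\mathbb M_2(B)$ for all $B$ is $\Corr_{\HH_{\aleph_0}}$;
  \item $B\to\K(\ell^2\N)\otimes B$ for all $B$ is $\Corr_{\HH_{\aleph_1}}$;
  \item $B\to\K(H)\otimes B$ for all $B$ and all Hilbert spaces $H\ne0$ is
    $\Corr_{\HH_\infty}$.
  \end{enumerate}
  The classes $\HH_{\aleph_0}\subseteq\HH_{\aleph_1}\subseteq\HH_\infty$ are
  distinct, and none of these localisations is~$\CorrP$.
\end{corollary}

\begin{proof}
  Let $\GG$ consist of the modules $\ell^2(S,B)$, where $S$ is a point, $\N$,
  or any set, respectively.  Conditions (a) and~(b) hold, and $\GG$ generates
  the stated class.  Hilbert spaces distinguish the three classes.

  It remains to find a module outside~$\HH_\infty$.  We adapt an argument of
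  Li.  By \cite[Lemma~2.2]{Li}, there is a continuous field of Hilbert spaces
  over $[0,1]$ whose fibre is separable at all $t>0$ and nonseparable at~$0$.
  Suppose that its module of sections~$M$ embeds into $\ell^2(S,C[0,1])$.  The
  images of the fibres at the rational $t>0$ are all supported in one
  countable set $S_0\subseteq S$.  By continuity, all coordinates
  outside~$S_0$ vanish on~$M$.  Then the fibre at~$0$ embeds into
  $\ell^2(S_0)$, a contradiction.
\end{proof}

Under the hypotheses of Theorem~\ref{the:classes}, the mapping spaces of the
localisation have no homotopy above degree~$1$.  The following example shows
that this fails without~(b).

\begin{example}
  Let $P=\{1,\dots,d\}$ carry a partial order $\preceq$ whose nerve $|P|$ is a
  $2$-sphere.  Choose Hilbert spaces $H_i\subseteq H'_i$ of dimensions
  $\aleph_{2i}$ and $\aleph_{2i+1}$ for $i\in P$.  Let $H_{i,p}=H'_i$ if
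  $i\preceq p$ and $H_{i,p}=H_i$ otherwise.  Let
  $A_p=\bigoplus_{i\in P}\K(H_{i,p})$.  The inclusions $A_p\to A_q$ for
  $p\preceq q$ are corner embeddings by~\eqref{eq:corner}.  Let $\mathcal L$
  be the localisation of $\Alg$ at these finitely many maps and at all
  $B\to\mathbb M_2(B)$.  We claim that $\Map_{\mathcal L}(A_p,A_p)$ has
  infinitely many non-zero homotopy groups.

  A proper $A_p,A_q$-correspondence has the form
  $\bigoplus_{i,j}\K(H_{j,q},H_{i,p})^{m_{ij}}$ for a matrix
  $m\in\mathbb M_d(\N)$, and tensor products multiply these matrices.  A
  product in $\mathbb M_d(\N)$ is a permutation matrix only if both factors
  are.  Suppose that $m$ is the matrix of a permutation~$\sigma$ and that the
  correspondence belongs to~$\HH_{\aleph_0}$.  Then
  $\dim H_{i,p}\le\dim H_{\sigma(i),q}$ for all~$i$.  This forces
  $i\le\sigma(i)$ for all~$i$, so $\sigma=\id$.  Taking $i=p$ now gives
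  $p\preceq q$.

  Fix $p_0\in P$ and let $Y$ be a functor from $P$ to simplicial sets that
  represents $q\mapsto\Map_{|P|}(p_0,q)$.  It sends all arrows to weak
  equivalences.  On the full subcategory of $\Corr_{\HH_{\aleph_0}}$ with
  objects~$A_p$, define $F(A_p)=Y(p)\sqcup\{*\}$.  Send a correspondence with
  a permutation matrix to $Y(p\preceq q)\sqcup\id$, and send all others to the
  constant map with value~$*$.  This is a functor by the previous paragraph.
  Extend it by left Kan extension to a functor from $\Corr_{\HH_{\aleph_0}}$
  to large spaces.  Then $F\Gamma$ factors through~$\mathcal L$.  The functor
  $p\mapsto A_p$ from $P$ to~$\mathcal L$ factors through $|P|$.  So we get
  maps
  \[
    \Omega|P|\to\Map_{\mathcal L}(A_{p_0},A_{p_0})\to\Omega|P|\sqcup\{*\},
  \]
  where the second one applies $F$ and evaluates at the constant loop.  Their
  composite is the inclusion.  Thus $\pi_{n+1}(S^2)$ embeds into
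  $\pi_n\Map_{\mathcal L}(A_{p_0},A_{p_0})$ for all $n\ge1$.  Infinitely many
  of these groups are non-zero by Serre's theorem.
\end{example}

\section{Variants of the main theorem}
\label{sec:variants}

We first drop properness.  Let $\Corr$ be the bicategory of all
correspondences.  Let $\mathcal C^*_{\mathrm{str}}$ be the category of
strictly continuous $^*$-homomorphisms $\varphi\colon A\to\mathcal M(B)$, as
in \cite[Section~5]{Meyer}.  These are the nondegenerate $^*$-homomorphisms
$A\to\mathcal M(pBp)$ for projections $p\in\mathcal M(B)$, and
$\Gamma_\varphi=pB$.  The following theorem contains
\cite[Theorem~5.1]{Meyer} as the case of a point.

\begin{theorem}
  The Dwyer--Kan localisation of $\Fun(I,\mathcal C^*_{\mathrm{str}})$ at the
  natural transformations whose components are isomorphic to corner
  embeddings maps fully faithfully to $\Fun(I,\Corr)$.  This functor is an
  equivalence if and only if $I$ is left cancellative.
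\end{theorem}

\begin{proof}
  In Section~\ref{sec:proof}, allow all correspondences, take the full modules
  as generators, and require all isometries to be adjointable.
  Lemma~\ref{lem:embedded} remains true with $\varphi(a)=vav^*$.  The
  isometries constructed in Lemmas \ref{lem:fibre} and~\ref{lem:induce}, in
  Proposition~\ref{pro:contractible} and for the Fock module are built from
  adjointable isometries by direct sums, tensor products with identities and
  composition.  So these arguments still apply.  The counterexample for
  part~(2) has no full module at all.  Finally, $\Gamma_\varphi$ is an
  equivalence if and only if $\varphi$ is an isomorphism onto a full corner
  $pBp$.  By~\eqref{eq:corner} for $P=pB$ and $N=(1-p)B$, this means that
  $\varphi$ is isomorphic to a corner embedding.  This replaces
  Lemma~\ref{lem:saturation}.
\end{proof}

Next we allow a small quasi-category $S$ as the shape.  This covers the
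actions of discrete crossed modules in~\cite{BMZ}.  Let $hS$ be the homotopy
category of~$S$, so that $\Fun(S,\Alg)=\Fun(hS,\Alg)$.

\begin{theorem}
  The Dwyer--Kan localisation of $\Fun(S,\Alg)$ at the corner embeddings maps
  fully faithfully to $\Fun(S,\CorrP)$.  This functor is an equivalence if and
  only if $hS$ is left cancellative and all components of the mapping spaces
  of~$S$ are simply connected.
\end{theorem}

\begin{proof}
  Let $h_2S$ be the homotopy bicategory of~$S$.  Its groupoids of arrows are
  the fundamental groupoids of the mapping spaces, and
  $\Fun(S,\CorrP)\simeq\Fun(h_2S,\CorrP)$ (see \cite[Section~2.3.4]{HTT}).
  Consider a transformation between two diagrams pulled back from~$hS$.  Its
  structure isomorphism at an arrow is natural for $2$-arrows, so it depends
  only on the class of that arrow in~$hS$.  Hence
  $\Fun(hS,\CorrP)\to\Fun(h_2S,\CorrP)$ is fully faithful.  It is an
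  equivalence if all components of the mapping spaces are simply connected,
  because then $h_2S\simeq hS$.  By Theorem~\ref{the:main}, it remains to find
  a diagram that is not equivalent to a strict one when there is a non-trivial
  $2$-arrow $\gamma\colon f\Rightarrow f$ for some $f\colon x\to y$.

  A functor of discrete groupoids $\phi\colon G\to G'$ gives a proper
  correspondence $\bigoplus_s1_{\phi(s)}\Cst(G')$ from $\Cst(G)$ to
  $\Cst(G')$, where $s$ runs through the objects of~$G$.  An arrow
  $\alpha\colon s\to t$ maps the summand $s$ to the summand~$t$ by left
  multiplication with $\phi(\alpha)$ and kills the other summands.  A natural
  isomorphism $\tau$ acts on the summand~$s$ by left multiplication
  with~$\tau_s$.  The multiplication maps
  $1_{\phi(s)}\Cst(G')\otimes\bigoplus_t1_{\psi(t)}\Cst(G'')\cong
  1_{\psi\phi(s)}\Cst(G'')$ make this a homomorphism of bicategories.  Compose
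  it with $z\mapsto h_2S(x,z)$.  In the resulting diagram, $\gamma$ acts on the
  summand $s=1_x$ by left multiplication with~$\gamma$, which is not the
  identity.  In a diagram that is equivalent to a strict one, any $2$-arrow
  $f\Rightarrow f$ acts as the identity.
\end{proof}

For every $S$, there is nevertheless a strict model if we change the shape.
By \cite[Tag~02MD]{Kerodon}, $S$ is the localisation of a partially ordered
set~$P$ at a set of arrows~$V$.  So $\Fun(S,\CorrP)$ is the full subcategory
of $\Fun(P,\CorrP)$ of diagrams that invert~$V$.  The category $P$ is left
cancellative, and the localisation in Theorem~\ref{the:main} is universal.
Therefore, $\Fun(S,\CorrP)$ is the Dwyer--Kan localisation of the category of
those strict $P$-diagrams that send $V$ to $^*$-homomorphisms inducing
Morita--Rieffel equivalences.

\medskip

Finally, we allow non-invertible $2$-arrows.  Let $\CorrP^{\le}$ be the
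bicategory of proper correspondences with all isometric bimodule maps as
$2$-arrows, as in~\cite{AKM}.  For $^*$-homomorphisms
$\varphi,\psi\colon A\to B$, write $\varphi\le\psi$ if
$\psi(a)\varphi(b)=\varphi(ab)$ for all $a,b\in A$.  This says that
$\Gamma_\varphi$ is a subcorrespondence of~$\Gamma_\psi$.  It is a partial
order by Lemma~\ref{lem:embedded}, and it is compatible with composition.  So
we get a $2$-category $\mathcal C^*_{\le}$ and a homomorphism
$\Gamma\colon\mathcal C^*_{\le}\to\CorrP^{\le}$.

\begin{theorem}
  Let $\mathfrak D$ be an $(\infty,2)$-category.  Composition with $\Gamma$ is
  an equivalence from the space of functors $\CorrP^{\le}\to\mathfrak D$ to
  the space of those functors $\mathcal C^*_{\le}\to\mathfrak D$ that invert
  all corner embeddings.
\end{theorem}

\begin{proof}
  Let $\mathfrak D_k$ be the $\infty$-category with the objects
  of~$\mathfrak D$, whose arrows are the chains of $k$ composable $2$-arrows.
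  These are the rows of the complete $2$-fold Segal space of~$\mathfrak D$.
  They are complete Segal spaces, all with the same space of objects
  \cite[Section~2]{JFS}.  So $\mathfrak D\mapsto\mathfrak D_\bullet$ is a fully
  faithful functor to simplicial objects in $\infty$-categories.

  Write $\mathfrak C=\mathcal C^*_{\le}$ and $\mathfrak B=\CorrP^{\le}$.  The
  last vertex of $[k]$ gives a square
  \[
    \begin{array}{ccc}
      \mathfrak C_k&\longrightarrow&\mathfrak B_k\\
      \downarrow&&\downarrow\\
      \Alg&\longrightarrow&\CorrP.
    \end{array}
  \]
  We claim that it is a homotopy pullback.  Both vertical functors are
  equivalences on spaces of objects, so we only have to compare mapping
  spaces.  The homotopy fibre of $\mathfrak B_k(A,B)\to\CorrP(A,B)$ over
  $\Gamma_\psi$ is equivalent to the set of chains
  $E_0\subseteq\dots\subseteq E_k=\Gamma_\psi$ of proper subcorrespondences.
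  By Lemma~\ref{lem:embedded}, this is the set of chains
  $\varphi_0\le\dots\le\varphi_k=\psi$, which is the fibre on the left.  This
  proves the claim.

  Since $\Alg\to\CorrP$ is a universal localisation,
  $\mathfrak C_k\to\mathfrak B_k$ is the localisation at the class $W_k$ of
  arrows that it inverts.  The class $W_k$ consists of the constant chains on
  arrows in~$W_0$.  The space of maps
  $\mathfrak B_\bullet\to\mathfrak D_\bullet$ is the end of the spaces
  $\Map(\mathfrak B_k,\mathfrak D_l)$.  Each of these is the union of the
  components of $\Map(\mathfrak C_k,\mathfrak D_l)$ that invert~$W_k$.  Hence
  the end is the space of those maps
  $\mathfrak C_\bullet\to\mathfrak D_\bullet$ that invert $W_k$ in each
  degree~$k$.  As $W_k$ is the image of $W_0$ under a degeneracy, it suffices
  to invert~$W_0$.  By Lemma~\ref{lem:saturation}, this is the same as
  inverting the corner embeddings.
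\end{proof}

\end{document}
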